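# The Morse index of biharmonic spikes from a transport identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Peng, Tian and Wang computed the Morse index of the concentrating solutions of $\Delta^2u=(u^+)^p$ in dimension four for large $p$. They also proved nondegeneracy and refined asymptotics. We give a short proof of these results at full strength. We work with the Green operator and vary the density $p(u^+)^p$ by transport. One exact formula then gives both the Kirchhoff–Routh Hessian and the sign of the dilation modes. The index theorem needs neither refined asymptotics nor any analysis of eigenfunctions.

## 1. Introduction

Let $\Omega\subset\mathbb R^4$ be a smooth bounded domain. As $p\to\infty$, consider classical solutions $u_p\not\equiv0$ of
$$
\Delta^2u_p=(u_p^+)^p\ \text{ in }\Omega,\qquad u_p=\partial_\nu u_p=0\ \text{ on }\partial\Omega,\qquad p\int_\Omega (u_p^+)^{p+1}\le C. \tag{1.1}
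$$
Write the Dirichlet Green function of $\Delta^2$ as
$$
G(x,x')=\Gamma(x-x')+H(x,x'),\qquad \Gamma(x)=-\frac1{8\pi^2}\log|x|.
$$
The Kirchhoff–Routh function of $k$ distinct points $z=(z_1,\dots,z_k)$ is
$$
\Psi=\sum_{j=1}^k\Psi_j,\qquad \Psi_j(z)=H(z_j,z_j)+\sum_{l\ne j}G(z_j,z_l).
$$
The results concern the subsequence provided by the following theorem of Santra and Wei [2], in the form recalled in [1].

**Theorem A.** *Along a subsequence there is a critical point $\xi=(\xi_1,\dots,\xi_k)$ of $\Psi$, with distinct $\xi_j\in\Omega$, such that*
$$
pu_p\to64\pi^2\sqrt e\,\sum_jG(\cdot,\xi_j)\quad\text{locally uniformly in }\overline\Omega\setminus\{\xi_1,\dots,\xi_k\}. \tag{1.2}
$$
*Let $B_j$ be small fixed balls centred at $\xi_j$, with disjoint closures in $\Omega$, and let $x_j$ maximize $u_p$ on $\overline{B_j}$. Then $x_j\to\xi_j$ and $\gamma_j:=u_p(x_j)\to\sqrt e$.*

All statements below are for large $p$ in this subsequence, and we usually suppress the index $p$. Put $\mathbf x_p=(x_1,\dots,x_k)$ and
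$$
\varepsilon_j=(p\gamma_j^{p-1})^{-1/4},\qquad Z_j(y)=\frac p{\gamma_j}\big(u(x_j+\varepsilon_jy)-\gamma_j\big)\quad\text{on }\ \Omega_j=\frac{B_j-x_j}{\varepsilon_j}.
$$
The standard bubble is
$$
Z(y)=-4\log\big(1+|y|^2/\kappa\big),\qquad \kappa=8\sqrt6 .
$$
It satisfies $\Delta^2Z=e^Z$ and $\int_{\mathbb R^4}e^Z=64\pi^2$.

Let $m(u_p)$ be the Morse index of $\mathcal L_p=\Delta^2-p(u_p^+)^{p-1}$ on $H_0^2(\Omega)$, and let $m_0(u_p)=m(u_p)+\dim\ker\mathcal L_p$. Let $n_+,n_-,n_0$ be the numbers of positive, negative and zero eigenvalues of $\nabla^2\Psi(\xi)$.

**Theorem 1 (index and nondegeneracy).** *For large $p$,*
$$
k+n_+\le m(u_p)\le m_0(u_p)\le k+n_++n_0 .
$$
*In particular, if $\xi$ is nondegenerate, then $\ker\mathcal L_p=\{0\}$ and $m(u_p)=k+n_+=5k-n_-$.*

**Theorem 2 (refined asymptotics).** *For all $j,l$,*
$$
\gamma_j=\sqrt e\Big(1-\frac{\log p}{p-1}+\frac1p\Big(-32\pi^2\Psi_j(\mathbf x_p)+2\log\kappa+\frac83\Big)\Big)+O\Big(\frac{\log^2p}{p^2}\Big), \tag{1.3}
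$$
$$
\varepsilon_j=e^{-p/8}\Big(e^{8\pi^2\Psi_j(\mathbf x_p)-\frac12\log\kappa-\frac{13}{24}}+O(p^{-1})\Big),\qquad
\frac{\varepsilon_j}{\varepsilon_l}=e^{8\pi^2(\Psi_j-\Psi_l)(\mathbf x_p)}+O(p^{-1}). \tag{1.4}
$$
*There is a solution $\eta_0$ of $\Delta^2\eta_0-e^Z\eta_0=-\frac12Z^2e^Z$, of at most logarithmic growth and with $\eta_0(0)=0$, $\nabla\eta_0(0)=0$, such that*
$$
Z_j=Z+\eta_0/p+O(p^{-2})\quad\text{in }C^4_{\rm loc}(\mathbb R^4). \tag{1.5}
$$
*If $\xi$ is nondegenerate, then $|\mathbf x_p-\xi|=O(1/p)$, so $\mathbf x_p$ may be replaced by $\xi$ in (1.3) and (1.4).*

### Previous work

Both theorems are due to Liang, Peng, Tian and Wang [1], with errors $O(p^{-2+\delta})$ in (1.3) and $O(p^{-1+\delta})$ in (1.4). Theirs is the only proof I know. It follows the scheme developed for planar problems in [8–11].

They first prove Theorem 2, using two weighted blow-up arguments and a fourth-order ODE. For Theorem 1 they then show that eigenfunctions do not vanish on the bubbles, and expand them away from the bubbles. They insert these expansions into local Pohozaev identities, whose boundary forms must be evaluated on Green functions and their derivatives. This locates the eigenvalues near the threshold $1$, including $4k$ of them to accuracy $o(e^{-p/4})$. For a related Neumann problem, an index formula is obtained in [12] by Lyapunov–Schmidt reduction.

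### What is new

The contribution of this paper is the proof. The slightly better error terms are a by-product.

* **Theorem 1 is proved without Theorem 2.** We evaluate the dual quadratic form exactly on explicit test functions (Lemma 4), and exhibit one negative and one positive subspace. No eigenfunction of the linearized problem is estimated and no boundary integral is computed. The only a priori estimate is Lemma 3, proved here.
* **Theorem 2 follows from one fixed linear operator and one scalar identity.** The invertibility of the operator on its range gives both orders of (1.5). The identity replaces the ODE.

The tools have precedents. The passage to the Green operator is the Birman–Schwinger principle. Derivatives of logarithmic energies along a transport are standard for Coulomb gases [14]. Guo and Pu [13] use a transport to cancel the logarithmic singularity when locating least-energy peaks. The spectrum of the logarithmic kernel on the sphere goes back to [6, 7] and is also used in [12]. Translation and dilation modes appear throughout [1, 8–11].

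## 2. Classical facts

Besides Theorem A and standard elliptic regularity, we use three facts.

**(G)** $G$ is symmetric and $|G(x,x')|\le C(1+|\log|x-x'||)$; see [4]. The function $H$ is smooth on $\Omega\times\overline\Omega$, since $H(x,\cdot)$ is biharmonic with boundary data depending smoothly on $x\in\Omega$.

**(L)** If $\Delta^2w=e^w$ in $\mathbb R^4$, $\int e^w<\infty$ and $w=o(|y|^2)$ at infinity, then $w(y)=Z(\lambda(y-y_0))+4\log\lambda$ for some $\lambda>0$ and $y_0$ (Lin [3]).

**(S)** Stereographic projection of $y/\sqrt\kappa$ identifies $e^Zdy$ with $24$ times the volume of $\mathbb S^4$. Hence $L^2(e^Zdy)=\bigoplus_{\ell\ge0}E_\ell$, where $E_\ell$ consists of the pulled-back spherical harmonics of degree $\ell$. The conformal covariance of the Paneitz operator $\Delta_{\mathbb S^4}^2-2\Delta_{\mathbb S^4}$ (see [5, 6]) gives
$$
\Delta^2Y=\Lambda_\ell\, e^ZY\quad(Y\in E_\ell),\qquad \Lambda_\ell=\frac{\ell(\ell+1)(\ell+2)(\ell+3)}{24}=0,1,5,\dots
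$$
Here $E_0$ consists of the constants, and $E_1$ is spanned by $\partial_1Z,\dots,\partial_4Z$ and $Y_0=4+y\cdot\nabla Z$.

We record two elementary consequences about the kernel $\Gamma$. For $h\in\mathcal Y:=L^1\cap L^2(\mathbb R^4)$ put
$$
Kh(y)=\int\big(\Gamma(y-z)-\Gamma(z)\big)h(z)\,dz .
$$
Then $Kh\in C^1$, $Kh(0)=0$, $\Delta^2Kh=h$, and
$$
|\nabla Kh|\le C\|h\|_{\mathcal Y},\qquad |Kh(y)|\le C\|h\|_{\mathcal Y}\log(2+|y|). \tag{2.1}
$$
Indeed, $\nabla\Gamma\in L^2+L^\infty$, the negative part $\log^-|\cdot|$ lies in $L^2$, and
$$
\big|\log|y-z|-\log|z|\big|\le\log(1+|y|)+\log^-|z|+\log^-|y-z| .
$$

Next, $T_0f=\Gamma*(e^Zf)$ defines a self-adjoint Hilbert–Schmidt operator on $L^2(e^Zdy)$. Writing $\equiv$ for equality up to an additive constant, we have
$$
T_01\equiv Z,\qquad T_0Y\equiv Y/\Lambda_\ell\quad(Y\in E_\ell,\ \ell\ge1). \tag{2.2}
$$
In each case the difference of the two sides is an entire biharmonic function of at most logarithmic growth, hence constant. In particular $Ke^Z=Z$, and the quadratic form of $T_0$ is at most $\frac15$ times the squared norm on $(E_0\oplus E_1)^\perp$.

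## 3. Decay of the bubbles

Put
$$
\rho=p(u^+)^p,\qquad V=p(u^+)^{p-1},\qquad \varepsilon=\max_j\varepsilon_j .
$$
Then
$$
pu=\int_\Omega G(\cdot,x')\rho(x')\,dx',\qquad \rho=Vu,\qquad\nabla\rho=pV\nabla u. \tag{3.1}
$$
Theorem A gives $u^+\le C$ and $\varepsilon_j=e^{-p/8+o(p)}$. Outside any fixed neighbourhood of the points $\xi_j$ we have $u\le C/p$ by (1.2), so there
$$
V+\rho=O(e^{-p})=O(\varepsilon^2). \tag{3.2}
$$

Define $F_j=(1+Z_j/p)_+^p$ and $W_j=(1+Z_j/p)_+^{p-1}$ on $\Omega_j$, and extend them by zero. Since $Z_j\le0$, we have $0\le F_j\le W_j\le1$. Under $x=x_j+\varepsilon_jy$,
$$
V\,dx=W_j\,dy,\qquad\rho\,dx=\gamma_jF_j\,dy\qquad\text{on }B_j .
$$
Set $M_j=\int F_j$, $\ \mu_j=\int_{B_j}\rho=\gamma_jM_j$ and $h_j=F_j-e^Z$.

**Lemma 3.** *We have $\mu_j\to\mu:=64\pi^2\sqrt e$ and $\|h_j\|_{\mathcal Y}\to0$. On $\Omega_j$,*
$$
Z_j=Z+Kh_j+r_j,\qquad r_j(0)=0,\qquad|\nabla r_j|\le C\varepsilon_j. \tag{3.3}
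$$
*Consequently $\sup_{\Omega_j}|\nabla Z_j-\nabla Z|\to0$, and on $\Omega_j$*
$$
|Z_j|\le C\log(2+|y|),\qquad e^{Z_j}+W_j\le C(1+|y|)^{-7}. \tag{3.4}
$$

*Proof.* Hölder's inequality and (1.1) give $\int\rho\le C$. By (3.1) and (3.2),
$$
pu(x)=\sum_j\mu_jG(x,\xi_j)+o(1)
$$
at each fixed $x$ different from the $\xi_j$. The functions $G(\cdot,\xi_j)$ are linearly independent, so (1.2) gives $\mu_j\to\mu$. Thus $M_j\to64\pi^2$.

By (G), (3.2) and $\int\rho\le C$, the function
$$
pu(x)-\int_{B_j}\Gamma(x-x')\rho(x')\,dx'=\int_\Omega H(x,x')\rho(x')\,dx'+\int_{\Omega\setminus B_j}\Gamma(x-x')\rho(x')\,dx'
$$
has uniformly bounded gradient on $B_j$. Rescaling gives $Z_j=KF_j+r_j$ with $r_j$ as stated. This is (3.3), because $Ke^Z=Z$.

Since $F_j$ is bounded in $\mathcal Y$, the functions $Z_j$ are uniformly Lipschitz by (2.1). They satisfy $\Delta^2Z_j=F_j$. So any locally uniform subsequential limit is a Lipschitz solution of $\Delta^2w=e^w$ with $w\le w(0)=0$, and $\int e^w<\infty$ by Fatou's lemma. By (L) it equals $Z$.

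Hence $F_j\to e^Z$ pointwise, while $\int F_j\to\int e^Z$. Scheffé's lemma gives $h_j\to0$ in $L^1$, and therefore in $L^2$, since $|h_j|\le1$.

Finally, $|r_j|\le C\varepsilon_j|y|\le C$ on $\Omega_j$. So (2.1) and (3.3) give the gradient statement and
$$
|Z_j-Z|\le o(1)\log(2+|y|)+C .
$$
Since $W_j\le e^{(1-1/p)Z_j}$, (3.4) follows. ∎

Let $B=\bigcup B_j$, let $\mathbf 1_j$ be the indicator of $B_j$, and let $B_j'$ be the concentric ball of half the radius. Define $d(x)=|x-x_j|$ on $B_j$ and $d=1$ outside $B$. By (3.2) and (3.4),
$$
\int V\le C,\qquad\int Vd^2\le C\varepsilon^2,\qquad\int\rho\, d\le C\varepsilon. \tag{3.5}
$$
Suppose a kernel $A$ is bounded by $N$ on $\Omega\times\Omega$ and is $N$-Lipschitz on each $B_j'\times B_l'$. Since $d$ is bounded below outside $\bigcup B'_j$,
$$
A(x,x')=\sum_{j,l}A(x_j,x_l)\mathbf 1_j(x)\mathbf 1_l(x')+O\big(N(d(x)+d(x'))\big)\quad\text{on }\Omega\times\Omega. \tag{3.6}
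$$

Finally, put $\widetilde G=H$ on $B_j\times B_j$ and $\widetilde G=G$ on $B_j\times B_l$ for $j\ne l$. This kernel is smooth, and $\Psi_j(z)=\sum_l\widetilde G(z_j,z_l)$ for $z\in B_1\times\dots\times B_k$.

## 4. The dual form and the transport identities

Let $\mathcal H=L^2(\Omega,V\,dx)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Only values on $\{u>0\}$ matter in $\mathcal H$. Define
$$
Tf=\int_\Omega G(\cdot,x')V(x')f(x')\,dx',\qquad q(f,g)=\langle f-Tf,g\rangle,\qquad q(f)=q(f,f).
$$

Give $H_0^2(\Omega)$ the inner product $\int\Delta v\,\Delta w$, and let $J:H_0^2\to\mathcal H$ be the natural map, which is compact. The quadratic form of $\mathcal L_p$ is represented by $I-J^*J$, while $T=JJ^*$. The operators $J^*J$ and $JJ^*$ have the same nonzero eigenvalues, with multiplicity. So $m(u_p)$ counts the eigenvalues of $T$ that are $>1$, and $m_0(u_p)$ counts those that are $\ge1$. Therefore
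$$
\begin{aligned}
&q\text{ negative definite on a subspace of dimension }n&&\Longrightarrow\quad m(u_p)\ge n,\\
&q\text{ positive definite on a subspace of codimension }n&&\Longrightarrow\quad m_0(u_p)\le n.
\end{aligned}\tag{4.1}
$$

For a vector field $X\in C_c^\infty(\Omega;\mathbb R^4)$ put
$$
f_X=pX\cdot\nabla u+u\operatorname{div}X,\qquad\text{so that}\qquad Vf_X=\operatorname{div}(\rho X) \tag{4.2}
$$
by (3.1). Up to sign, $Vf_X$ is the variation of $\rho$ under the flow of $X$. On kernels define
$$
\partial_X=X(x)\cdot\nabla_x+X(x')\cdot\nabla_{x'} .
$$
Both $\partial_X(x-x')$ and $\partial_X^2(x-x')$ are $O(|x-x'|)$. The chain rule and (G) then show that **$\partial_XG$ and $\partial_X^2G$ are bounded symmetric kernels**. For $X$ supported in a fixed compact set, the bounds are $C\|X\|_{C^2}$ and $C\|X\|_{C^2}^2$.

We abbreviate $\iint A(x,x')\rho(x)\rho(x')\,dx\,dx'$ to $\iint A\,\rho\rho$.

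**Lemma 4.** *For every such $X$,*
$$
(I-T)f_X=u\operatorname{div}X+\int\partial_XG(\cdot,x')\rho(x')\,dx', \tag{4.3}
$$
$$
q(f_X)=\frac1{p+1}\int\rho u\Big[(\operatorname{div}X)^2-pX\cdot\nabla\operatorname{div}X\Big]-\frac12\iint\partial_X^2G\,\rho\rho, \tag{4.4}
$$
$$
\frac p{p+1}\int\rho u\operatorname{div}X=-\frac12\iint\partial_XG\,\rho\rho. \tag{4.5}
$$

*Proof.* The integrations by parts below are legitimate because $\rho\in C^1$ and the singularities involved are $O(|x-x'|^{-1})$. By (3.1) and (4.2),
$$
pX\cdot\nabla u(x)=\int X(x)\cdot\nabla_xG\,\rho(x')\,dx',\qquad
Tf_X(x)=-\int X(x')\cdot\nabla_{x'}G\,\rho(x')\,dx'.
$$
Subtracting gives (4.3).

Next note that
$$
u\nabla\rho=p\rho\nabla u=\frac p{p+1}\nabla(\rho u).
$$
Integrating the formula for $pX\cdot\nabla u$ against $\rho$ and symmetrizing in $x,x'$ gives (4.5).

For (4.4), integrate (4.3) against $Vf_X=\operatorname{div}(\rho X)$. The first term contributes
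$$
\int\rho u(\operatorname{div}X)^2-\frac p{p+1}\int\rho u\operatorname{div}(X\operatorname{div}X),
$$
which is the first term of (4.4). The second contributes $-\iint X(x)\cdot\nabla_x(\partial_XG)\,\rho\rho$. By symmetry this equals $-\frac12\iint\partial_X^2G\,\rho\rho$. ∎

We apply the lemma to fields that translate or dilate each bubble. Fix $\chi_j\in C_c^\infty(B_j)$ equal to $1$ on $B_j'$. For $a\in(\mathbb R^4)^k$ and $b\in\mathbb R^k$ let
$$
X_{a,b}(x)=\sum_j\chi_j(x)\big(a_j+b_j(x-x_j)\big).
$$
For $X=X_{a,b}$ we have $\operatorname{div}X=4b_j$ on $B_j'$, and
$$
\partial_XG=\partial_X\widetilde G-\frac{b_j\delta_{jl}}{8\pi^2},\qquad\partial_X^2G=\partial_X^2\widetilde G\qquad\text{on }B_j'\times B_l'. \tag{4.6}
$$
The singularity has disappeared. So (3.6) applies to these two kernels, with $N=C(|a|+|b|)$ and $N=C(|a|+|b|)^2$ respectively.

## 5. Proof of Theorem 1

Define
$$
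t_a=f_{X_{a,0}},\qquad s_b=f_{X_{0,b}},\qquad e_c=\sum_jc_j\mathbf 1_j\quad(c\in\mathbb R^k).
$$
Let $\mathcal H_0$ be the orthogonal complement of all the $e_c$. By (4.2), $t_a$ and $s_b$ lie in $\mathcal H_0$. Let $\mathcal R\subset\mathcal H_0$ be the orthogonal complement in $\mathcal H$ of all the $e_c$, $t_a$ and $s_b$. All estimates below are uniform in $a,b,c$ and $g$.

**Lemma 5 (translations and dilations).** *We have*
$$
q(t_a)=-\frac{\mu^2}2\nabla^2\Psi(\xi)[a,a]+o(1)|a|^2,\qquad q(s_b)=\frac{1024\pi^2e+o(1)}p\,|b|^2. \tag{5.1}
$$
*Moreover, for $g\in\mathcal H_0$,*
$$
|q(t_a,e_c)|\le C|a||c|,\qquad|q(t_a,g)|\le C\varepsilon|a|\|g\|,\qquad|q(s_b,g)|\le \frac Cp|b|\|g\|. \tag{5.2}
$$

*Proof.* For $X=X_{a,0}$, the first integrand in (4.4) vanishes on $\bigcup B_j'$. So that term is $O(\varepsilon)|a|^2$ by (3.2). By (3.5), (3.6) and (4.6), the double integral equals
$$
\sum_{j,l}\mu_j\mu_l\,(a_j\cdot\nabla_x+a_l\cdot\nabla_{x'})^2\widetilde G(x_j,x_l)+O(\varepsilon)|a|^2=\mu^2\nabla^2\Psi(\xi)[a,a]+o(1)|a|^2 .
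$$

The field $X=X_{0,b}$ vanishes at every $x_j$. So $\partial_X^2\widetilde G(x_j,x_l)=0$, and the double integral is $O(\varepsilon)|b|^2$. With (3.2), this gives
$$
q(s_b)=\frac{16}{p+1}\sum_jb_j^2\int_{B_j}\rho u+O(\varepsilon)|b|^2 .
$$
Since $\int_{B_j}\rho u=\gamma_j^2\int F_j(1+Z_j/p)\to64\pi^2e$, we obtain (5.1).

For (5.2), apply (3.5) and (3.6) in (4.3). On $\{u>0\}$,
$$
(I-T)f_{X_{a,b}}=\sum_j\big(\alpha_j+4b_j(u-\gamma_j)\big)\mathbf 1_j+O\big((|a|+|b|)(d+\varepsilon)\big),
$$
with constants $\alpha_j=O(|a|+|b|)$. The terms $\alpha_j\mathbf 1_j$ are orthogonal to $\mathcal H_0$. Also $\|\mathbf 1_j\|\le C$ and $\|d+\varepsilon\|\le C\varepsilon$ by (3.5), while (3.4) gives
$$
\|(u-\gamma_j)\mathbf 1_j\|^2=\frac{\gamma_j^2}{p^2}\int W_jZ_j^2\le \frac C{p^2}.
$$
The three bounds follow by Cauchy–Schwarz. ∎

**Lemma 6 (the other directions).** *There is $c_0>0$ such that*
$$
q(e_c)\le-c_0\,p|c|^2,\qquad q(g)\ge\tfrac12\|g\|^2\quad(g\in\mathcal R).
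$$
*Also $\|s_b\|\le C|b|$.*

*Proof.* For $g\in\mathcal H$ put $g_j(y)=W_j(y)^{1/2}g(x_j+\varepsilon_jy)$, so that $\sum_j\|g_j\|_{L^2(\mathbb R^4)}^2\le\|g\|^2$. Let $S=e^{Z/2}T_0e^{-Z/2}$, acting on $L^2(\mathbb R^4)$, and let $L_j=\frac1{8\pi^2}\log\frac1{\varepsilon_j}$. We claim that
$$
\langle Tg,g\rangle=\sum_{j,l}\big(L_j\delta_{jl}+\widetilde G(x_j,x_l)\big)\langle g,\mathbf 1_j\rangle\langle g,\mathbf 1_l\rangle+\sum_j(Sg_j,g_j)_{L^2}+o(1)\|g\|^2. \tag{5.3}
$$
Indeed, $\Gamma(x-x')=L_j+\Gamma(y-y')$ on $B_j\times B_j$, and each of the following changes has Hilbert–Schmidt norm $o(1)$.

* Discard $G$ outside $B\times B$. This uses (3.2), $\int V\le C$ and $\sup_x\|G(x,\cdot)\|_{L^2}<\infty$.
* Replace $\widetilde G$ on $B_j\times B_l$ by $\widetilde G(x_j,x_l)$. This uses (3.5).
* Replace $W_j$ by $e^Z$ in the kernel $W_j(y)^{1/2}\Gamma(y-y')W_j(y')^{1/2}$. This uses (3.4) and dominated convergence.

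This proves (5.3). Since $L_j\sim p/(64\pi^2)$ and $\|\mathbf 1_j\|^2=\int W_j\to64\pi^2$, taking $g=e_c$ gives the first assertion.

Now fix $j$. Take $\mathbf 1_j$, the four coordinate translations of the $j$-th bubble multiplied by $\varepsilon_j/\gamma_j$, and its dilation divided by $\gamma_j$. In the variable $y$ these six functions are
$$
1,\qquad\chi_j\,\partial_iZ_j+\varepsilon_j\frac u{\gamma_j}\partial_i\chi_j,\qquad\chi_j\,y\cdot\nabla Z_j+\frac u{\gamma_j}\operatorname{div}\big(\chi_j\,(x-x_j)\big),
$$
where functions of $x$ are evaluated at $x_j+\varepsilon_jy$. By Lemma 3 they are $O(1+|y|)$ where $W_j>0$, and they converge pointwise to $1$, $\partial_iZ$ and $Y_0$. After multiplication by $W_j^{1/2}$, they converge in $L^2$ to a basis of $e^{Z/2}(E_0\oplus E_1)$, by (3.4). In particular $\|s_b\|\le C|b|$.

If $g\in\mathcal R$, then $g_j$ is orthogonal to these six products. Its projection on $e^{Z/2}(E_0\oplus E_1)$ therefore has norm $o(1)\|g_j\|_{L^2}$. By (2.2),
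$$
(Sg_j,g_j)_{L^2}\le\big(\tfrac15+o(1)\big)\|g_j\|_{L^2}^2 .
$$
The first sum in (5.3) vanishes, so $q(g)\ge(\frac45-o(1))\|g\|^2$. ∎

*Proof of Theorem 1.* Let $N_+$ and $N_-$ be the positive and negative spectral subspaces of $\nabla^2\Psi(\xi)$. Below, $c_1>0$ is independent of $p$.

For $a\in N_+$, Lemmas 5 and 6 give
$$
q(e_c+t_a)\le-c_1\big(p|c|^2+|a|^2\big)+C|a||c| .
$$
For large $p$ this is negative whenever $(c,a)\ne0$. So these functions form a subspace of dimension $k+n_+$ on which $q$ is negative definite.

For $a\in N_-$, $b\in\mathbb R^k$ and $g\in\mathcal R$, the same lemmas give
$$
\begin{aligned}
q(t_a+s_b+g)&\ge c_1\Big(|a|^2+\frac{|b|^2}p+\|g\|^2\Big)-C\varepsilon|a|\big(|b|+\|g\|\big)-\frac Cp|b|\|g\|\\
&\ge\Big(c_1-C\varepsilon\sqrt p-\frac C{\sqrt p}\Big)\Big(|a|^2+\frac{|b|^2}p+\|g\|^2\Big).
\end{aligned}
$$
So $q$ is positive definite on the subspace formed by these functions. Together with the $e_c$ and the $t_a$ for $a\in N_-^\perp$, this subspace spans $\mathcal H$. Its codimension is therefore at most $k+n_++n_0$.

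Theorem 1 now follows from (4.1). ∎

## 6. Proof of Theorem 2

### Step 1. A fixed linear estimate

Define $\mathcal A:\mathcal Y\to\mathcal Y\times\mathbb R^4$ by
$$
\mathcal Ah=\big(h-e^ZKh,\ \nabla Kh(0)\big).
$$
We claim that
$$
\|h\|_{\mathcal Y}\le C\|\mathcal Ah\|_{\mathcal Y\times\mathbb R^4}. \tag{6.1}
$$
The map $h\mapsto e^ZKh$ is compact on $\mathcal Y$, by (2.1), Arzelà–Ascoli and dominated convergence. Hence it suffices to show that $\mathcal A$ is injective.

Suppose $\mathcal Ah=0$ and put $w=Kh\in L^2(e^Zdy)$. Then $h=e^Zw$ and $w\equiv T_0w$. Expanding $w=\sum w_\ell$ with $w_\ell\in E_\ell$, we get from (2.2)
$$
\sum_{\ell\ge2}(1-\Lambda_\ell^{-1})w_\ell\equiv w_0Z .
$$
Pair this with $Y_0\in E_1$. Since
$$
\int e^ZZY_0=\int Z\operatorname{div}(ye^Z)=4\int e^Z\ne0,
$$
we find $w_0=0$. Then $w_\ell=0$ for $\ell\ge2$, so $w\in E_1$. The conditions $w(0)=0$ and $\nabla w(0)=0$ force $w=0$. This proves (6.1).

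### Step 2. The profile

For $s\le0$,
$$
(1+s/p)_+^p=e^s\Big(1-\frac{s^2}{2p}+O\Big(\frac{1+s^4}{p^2}\Big)\Big). \tag{6.2}
$$
For $s\ge-p/2$ this is Taylor's formula. For $s<-p/2$ it follows from $0\le(1+s/p)_+^p\le e^s$.

Put $\omega=(1+|y|)^{-5}\in\mathcal Y$ and $\theta=\|h_j\|_{\mathcal Y}+1/p$, so that $\theta\to0$. By (2.1) and (3.3), $|Z_j-Z|\le C\theta|y|$ on $\Omega_j$. Taylor's formula and (3.4) then give
$$
e^{Z_j}=e^Z+e^Z(Z_j-Z)+O(\theta^2\omega),\qquad Z_j^2e^{Z_j}=Z^2e^Z+O(\theta\omega).
$$
Insert these in (6.2) with $s=Z_j$, and use (3.3). We obtain
$$
h_j-e^ZKh_j=-\frac1{2p}Z^2e^Z+O(\theta^2\omega). \tag{6.3}
$$
This also holds outside $\Omega_j$. There $h_j=-e^Z$ and $1/|y|=O(\varepsilon)$, so each term is $O(\varepsilon\omega)$. Moreover $\nabla Z_j(0)=0$, so $\nabla Kh_j(0)=-\nabla r_j(0)=O(\varepsilon)$.

Now (6.1) gives $\theta\le C/p+C\theta^2$, hence $\theta=O(1/p)$. Therefore
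$$
\mathcal A(ph_j)=\big(-\tfrac12Z^2e^Z,\,0\big)+O(1/p).
$$
By (6.1) the range of $\mathcal A$ is closed. So there is a unique $h_*$ with $\mathcal Ah_*=(-\frac12Z^2e^Z,0)$, and $\|ph_j-h_*\|_{\mathcal Y}=O(1/p)$.

The function $\eta_0=Kh_*$ has the properties stated in Theorem 2. By (2.1) and (3.3), the expansion (1.5) holds in $C^1_{\rm loc}$. It follows that
$$
\Delta^2Z_j=(1+Z_j/p)^p=\Delta^2(Z+\eta_0/p)+O(p^{-2})\quad\text{in }C^1_{\rm loc}.
$$
Interior Schauder estimates give (1.5) in $C^4_{\rm loc}$.

### Step 3. The mass

From (6.3) we have $|h_j|\le C\omega/p$. Together with $|Z_j-Z|\le C|y|/p$, this gives
$$
\frac1{M_j}\int F_jZ_j=-\frac{10}3+O(1/p),\qquad\frac1{M_j}\int F_j\log|y|=\frac12\log\kappa+O(1/p). \tag{6.4}
$$
The constants are the means of $Z$ and $\log|y|$ for the probability measure $e^Zdy/(64\pi^2)$. With $t=1+|y|^2/\kappa$, the first is
$$
-24\int_1^\infty(t^{-3}-t^{-4})\log t\,dt=-24\Big(\frac14-\frac19\Big)=-\frac{10}3 .
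$$
The second follows from the invariance of the measure under $y\mapsto\kappa y/|y|^2$.

Apply (4.5) to the dilation field $X=\chi_j\,(x-x_j)$. By (3.2), (3.5), (3.6) and (4.6),
$$
\frac{4p}{p+1}\int_{B_j}\rho u=\frac{\mu_j^2}{16\pi^2}+O(\varepsilon).
$$
Here $\mu_j=\gamma_jM_j$ and $\int_{B_j}\rho u=\gamma_j^2\big(M_j+\frac1p\int F_jZ_j\big)$. Thus (6.4) gives
$$
M_j=\frac{64\pi^2p}{p+1}\Big(1-\frac{10}{3p}\Big)+O(p^{-2})=64\pi^2\Big(1-\frac{13}{3p}\Big)+O(p^{-2}). \tag{6.5}
$$

### Step 4. Scales and heights

Evaluate the Green representation (3.1) at $x_j$. By (3.5),
$$
p\gamma_j=\frac{\gamma_j}{8\pi^2}\Big(M_j\log\frac1{\varepsilon_j}-\int F_j\log|y|\Big)+\sum_l\mu_l\widetilde G(x_j,x_l)+O(\varepsilon).
$$
Multiply by $8\pi^2/\mu_j$ and use (6.4) and (6.5):
$$
\log\frac1{\varepsilon_j}=\frac p8+\frac{13}{24}+\frac12\log\kappa-8\pi^2\sum_l\frac{\mu_l}{\mu_j}\widetilde G(x_j,x_l)+O(1/p). \tag{6.6}
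$$
In particular $(p-1)\log(\gamma_l/\gamma_j)=4\log(\varepsilon_j/\varepsilon_l)=O(1)$. With (6.5), this gives
$$
\mu_l/\mu_j=1+O(1/p). \tag{6.7}
$$
The sum in (6.6) is therefore $\Psi_j(\mathbf x_p)+O(1/p)$, which proves (1.4). By the definition of $\varepsilon_j$,
$$
\log\gamma_j=\frac{4\log(1/\varepsilon_j)-\log p}{p-1}=\frac12-\frac{\log p}{p-1}+\frac1p\Big(\frac83+2\log\kappa-32\pi^2\Psi_j(\mathbf x_p)\Big)+O(p^{-2}).
$$
Exponentiating gives (1.3).

### Step 5. Locations

Apply (4.5) to $X_{a,0}$ with $|a|=1$. As in Step 3,
$$
\sum_{j,l}\mu_j\mu_l\,(a_j\cdot\nabla_x+a_l\cdot\nabla_{x'})\widetilde G(x_j,x_l)=O(\varepsilon).
$$
By (6.7), $\nabla\Psi(\mathbf x_p)=O(1/p)$. If $\xi$ is nondegenerate, then $|z-\xi|\le C|\nabla\Psi(z)|$ for $z$ near $\xi$. Hence $|\mathbf x_p-\xi|=O(1/p)$, which completes the proof of Theorem 2. ∎
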